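# Random Binning Is Not Optimal for Slepian–Wolf Decoding with Erasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In ordinary Slepian–Wolf decoding, random binning attains the best error exponent at every rate between the conditional entropy and the critical rate. We show that this fails once the decoder has an erasure option, even with an arbitrarily small threshold. For almost every source whose two alphabets have at least three letters, there are codes that improve the erasure exponent and the undetected error exponent simultaneously. They exist at almost every point of a region of rates and thresholds surrounding the classical interval. For ternary additive noise with distinct positive probabilities, we also exceed Forney's decision feedback exponent at every rate between zero and capacity. Under the list option, random binning is suboptimal for every dependent source with full support, and bins shaped by a diluted spin glass gain at least the cube of the threshold, up to a constant.

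## 1 Introduction

Slepian and Wolf [1] showed that a source $X$ can be conveyed at any rate above $H(X|Y)$ to a decoder that observes a correlated source $Y$. Gallager [2] found the error exponent of random binning, and no code has a better exponent as long as the rate is below a critical rate $R_{\rm cr}$ [2], [3]. Forney [4] introduced channel decoders that may erase or output a list, according to a threshold $T$. Merhav [5] carried this framework over to Slepian–Wolf coding and derived two lower bounds on the random binning exponents.

The analysis of random codes under Forney's decoder is now well developed. Telatar and Gallager [6] used codes of fixed composition. Somekh-Baruch and Merhav [7] obtained exact ensemble exponents (see also [8]), and Hayashi and Tan [9] proved ensemble tightness near capacity. These results describe the average code. Converse bounds that hold for all codes, such as those in [10], leave a gap.

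This paper asks whether the random binning exponents are the true ones. It is natural to expect so when $H(X|Y)<R<R_{\rm cr}$ and $T$ is small, since this holds at $T=0$. We show that the answer is generically negative.

* **Erasure option.** Random binning can be optimal only if a certain matrix is symmetric and positive semidefinite (Theorem 1). Symmetry fails for every ternary additive source with distinct noise probabilities (Theorem 2), and for almost every source with at least three letters in each alphabet (Theorem 3).
* **Decision feedback.** For the corresponding ternary channels, Forney's exponent $E_{\rm sp}(R_{\rm c})+C-R_{\rm c}$ is exceeded at every channel rate $0<R_{\rm c}<C$ (Corollary 1).
* **List option.** For every dependent source with full support, the gain is at least of order $|T|^3$ (Theorem 4). The same order is attained under the erasure option for a quaternary source.

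The closest earlier results are the multi-letter improvements for zero-undetected-error capacity [11], [12] and for mismatched decoding [13], [14]. They concern particular channels, with either an infinite threshold or a wrong decoding metric. Here the decoder is the optimum one, all probabilities are positive, and the operating point may be arbitrarily close to one where random binning is optimal. Our matrix condition is reminiscent of Jelinek's condition for the expurgated bound [15].

We do not determine the optimum exponents, and the gains we prove are small. In the ternary example, the guaranteed gain is exponentially small in $1/T$ as $T\downarrow0$.

Section 2 formulates the problem. Section 3 introduces weighted binning and computes the exact exponent of random binning. Section 4 derives weights from parity checks, first for ternary sources and then in general. Section 5 derives weights from a spin glass. Three calculations are deferred to the appendices.

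## 2 Notation and Problem Formulation

### 2.1 Notation

Vectors of length $n$ are written in bold. For probability distributions, and for the functions $a,Z_1,Z_2$ introduced below, the value at a vector is the product of the values at its components. Logarithms are natural, $\mathbf E$ denotes expectation, and $D(\cdot\|\cdot)$ is relative entropy.

The source is memoryless, with distribution $P$ on a finite set $\mathcal X\times\mathcal Y$. **We assume throughout that $P(x,y)>0$ for all $(x,y)$ and that $X$ and $Y$ are dependent.** Dependence means that some cross-ratio $P(x,y)P(x',y')/[P(x,y')P(x',y)]$ differs from one.

### 2.2 Problem Formulation

An encoder $f$ partitions $\mathcal X^n$ into bins. The decoder knows the bin and $\mathbf y$. Let

$$S(\mathbf x,\mathbf y)=\sum_{\mathbf x'\ne\mathbf x:\ f(\mathbf x')=f(\mathbf x)}P(\mathbf x',\mathbf y).$$

As in [4], [5], a member $\mathbf x$ of the bin is a *candidate* if $P(\mathbf x,\mathbf y)\ge e^{nT}S(\mathbf x,\mathbf y)$. Positive $T$ gives the erasure option and negative $T$ gives the list option.

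Let $p_1$ be the probability that the true vector is not a candidate, and let $p_2$ be the expected number of wrong candidates. For $T>0$, $p_2$ is the probability of undetected error. Then

$$\Gamma(f):=p_1+e^{nT}p_2=\sum_{\mathbf x,\mathbf y}\min\{P(\mathbf x,\mathbf y),\,e^{nT}S(\mathbf x,\mathbf y)\},\tag{1}$$

and no other decoder makes $p_1+e^{nT}p_2$ smaller.

Define $E^*(R,T)$ as the supremum of $\liminf_n-\frac1n\ln\Gamma(f_n)$ over sequences of encoders with at most $e^{nR+o(n)}$ bins. For every $E<E^*(R,T)$, the exponents $E$ for $p_1$ and $E+T$ for $p_2$ are achievable together.

*Random binning* assigns the vectors independently and uniformly to $M=\lceil e^{nR}\rceil$ bins. We also append the type of $\mathbf x$ to the bin index. This costs no rate and can only decrease $S$, so our benchmark is at least as good as the fixed-rate ensemble of [5].

## 3 Error Exponent Analysis for Weighted Binning

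### 3.1 A Bound in the Gallager/Forney Style

Fix $0<s<\rho<1$ and put $\alpha_1=1-s$ and $\alpha_2=s/\rho$, so that $\alpha_1+\rho\alpha_2=1$. For a positive function $a$ on $\mathcal X$, define

$$Z_1(y)=\sum_xa^{-\rho}(x)P^{\alpha_1}(x,y),\qquad Z_2(y)=\sum_xa(x)P^{\alpha_2}(x,y),\qquad G=\sum_yZ_1(y)Z_2^\rho(y),$$

and the tilted distributions

$$Q(y)=\frac{Z_1(y)Z_2^\rho(y)}G,\qquad Q_1(x|y)=\frac{a^{-\rho}(x)P^{\alpha_1}(x,y)}{Z_1(y)},\qquad Q_2(x|y)=\frac{a(x)P^{\alpha_2}(x,y)}{Z_2(y)}.\tag{2}$$

We write $Q_j(x,y)=Q(y)Q_j(x|y)$. Here $Q_1$ describes the true vector and $Q_2$ describes its competitor.

A *weight* is a random function $W:\mathcal X^n\to[0,e^{nb}]$, where $b<R$ does not depend on $n$, such that $\mathbf EW(\mathbf x)=1$ for every $\mathbf x$. Draw independent copies $W_1,\dots,W_M$. By the Chernoff bound, the event

$$\mathcal G=\Big\{\sum_zW_z(\mathbf x)\ge M/2\ \text{ for all }\mathbf x\Big\}$$

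fails with probability at most $|\mathcal X|^n\exp(-Me^{-nb}/8)$, which tends to zero.

On $\mathcal G$, assign each $\mathbf x$ independently to bin $z$ with probability proportional to $W_z(\mathbf x)$, and append its type. The assignment resembles the likelihood encoder [16]. Its probabilities are at most $2W_z(\mathbf x)/M$.

Vectors in one bin have the same type, and hence the same value of $a$. Since $\alpha_2<1$, (1) gives

$$\Gamma\le e^{nsT}\sum_{\mathbf x,\mathbf y}P^{1-s}S^s\le e^{nsT}\sum_{\mathbf x,\mathbf y}a^{-\rho}(\mathbf x)P^{\alpha_1}(\mathbf x,\mathbf y)\Bigg(\sum_{\mathbf x'\ne\mathbf x:\ f(\mathbf x')=f(\mathbf x)}a(\mathbf x')P^{\alpha_2}(\mathbf x',\mathbf y)\Bigg)^{\rho}.$$

Condition on the weights and on the bin of $\mathbf x$, and apply Jensen's inequality to the inner sum. The average of $\Gamma$ over the assignments is then at most

$$\frac{4e^{nsT}}{M^{1+\rho}}\sum_{z,\mathbf y}\Big(\sum_{\mathbf x}W_z(\mathbf x)a^{-\rho}(\mathbf x)P^{\alpha_1}(\mathbf x,\mathbf y)\Big)\Big(\sum_{\mathbf x'}W_z(\mathbf x')a(\mathbf x')P^{\alpha_2}(\mathbf x',\mathbf y)\Big)^\rho .$$

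Now put

$$F_j(\mathbf y)=\sum_{\mathbf x}Q_j(\mathbf x|\mathbf y)W(\mathbf x),\qquad j=1,2,$$

and average over the weights. For large $n$, conditioning on $\mathcal G$ costs a factor of at most two. Thus some encoder has $\Gamma\le8e^{nsT}M^{-\rho}G^n\,\mathbf E\{F_1F_2^\rho\}$, where $\mathbf Y\sim Q^n$ is independent of $W$. We have proved the following.

**Lemma 1.** *For all $R>0$, $T$, $0<s<\rho<1$, $a>0$, and every sequence of weights,*

$$E^*(R,T)\ge\rho R-sT-\ln G+\liminf_{n\to\infty}-\frac1n\ln\mathbf E\{F_1(\mathbf Y)F_2^\rho(\mathbf Y)\}.\tag{3}$$

Random binning is the case $W\equiv1$, where the last term vanishes. If also $a\equiv1$, we recover the first bound of [5]. Our task is to make the last term positive.

### 3.2 The Exact Exponent of Random Binning

Unless stated otherwise, $a$ now denotes the minimizer of $G$, normalized to equal one at a fixed letter. With each $(\rho,s)$ we associate the point

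$$R=H_{Q_2}(X|Y),\qquad T=\mathbf E_{Q_1}\ln P(X,Y)-\mathbf E_{Q_2}\ln P(X,Y).\tag{4}$$

We call such points *regular*. They are the points at which the parameters $0<s<\rho<1$ satisfy the stationarity conditions of the random binning bound. The following facts are proved in Appendix A.

1. The minimizer is unique and real-analytic in $(P,\rho,s)$. It is characterized by $Q_1$ and $Q_2$ having the same $X$-marginal, denoted $Q_X$. It is constant when $\alpha_1=\alpha_2$.
2. At a regular point, $\rho R-sT-\ln G=D(Q_1\|P)$, and $T$ has the sign of $\alpha_1-\alpha_2$.
3. Each point $(R,0)$ with $H(X|Y)<R<R_{\rm cr}$ has a neighborhood consisting of regular points, with parameters in a compact subset of $\{0<s<\rho<1\}$.

By Subsection 3.1 and Fact 2, random binning achieves the exponent $D(Q_1\|P)$. To see that it achieves no more, let $Q_0=Q_X\times Q$ and

$$Q_1^\eta=(1-\eta)Q_1+\eta Q_0,\qquad Q_2^\eta=(1-\eta^2)Q_2+\eta^2Q_0.$$

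All these distributions have the same marginals. By (2), neither $Q_1$ nor $Q_2$ is a product distribution, and

$$\alpha_1\big(\mathbf E_{Q_1}\ln P-\mathbf E_{Q_0}\ln P\big)=D(Q_1\|Q_0)+D(Q_0\|Q_1)>0.$$

Hence, for small $\eta>0$,

$$H_{Q_2^\eta}(X|Y)>R,\qquad \mathbf E_{Q_1^\eta}\ln P-\mathbf E_{Q_2^\eta}\ln P<T.$$

Approximate $Q_1^\eta$ and $Q_2^\eta$ within $O(1/n)$ by joint types with identical marginals. This is possible because all entries are positive.

For each $(\mathbf x,\mathbf y)$ of the first type, at least $e^{n(R+\delta)}$ vectors $\mathbf x'$ have the second joint type with $\mathbf y$, for some $\delta>0$. Any one of them in the bin of $\mathbf x$ prevents $\mathbf x$ from being a candidate. The probability that none falls there is doubly exponentially small. By a union bound, with probability tending to one the random encoder has

$$p_1\ge e^{-n[D(Q_1^\eta\|P)+o(1)]}.$$

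Letting $\eta\to0$ gives our benchmark.

**Lemma 2.** *At a regular point, the exact random binning exponent of both $p_1$ and $\Gamma$ is*

$$E_{\rm rb}(R,T)=D(Q_1\|P)=\rho R-sT-\ln G.$$

*This holds for the ensemble average and for a typical encoder.*

In particular, both fixed-rate bounds of [5] are at most $E_{\rm rb}(R,T)$ at regular points.

## 4 Error Exponent Analysis Using Parity Checks

### 4.1 A Necessary Condition for the Optimality of Random Binning

For $h:\mathcal X\to\mathbb C$ with $|h|\le1$, define

$$h_j(y)=\sum_xQ_j(x|y)h(x),\qquad v_j=\mathbf E_Q|h_j(Y)|^2,\qquad\gamma=\mathbf E_Q\{h_1(Y)\overline{h_2(Y)}\}.\tag{5}$$

Divide the coordinates into $\lfloor n/k\rfloor$ blocks of length $k$, ignoring the remainder. Let $W$ be the product over the blocks of the factors

$$1+\epsilon\,\mathrm{Re}\Big(u\prod_{l=1}^kh(x_l)\Big),\tag{6}$$

where $u$ is uniform on $\{\pm1,\pm i\}$, independently for each block. For $0<\epsilon<\min\{1/2,R\}$, this is a weight.

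The expectation in (3) factorizes over the blocks. In one block, $F_j=1+\epsilon\,\mathrm{Re}(u\prod_lh_j(y_l))$. We expand in $\epsilon$. Odd powers vanish by the symmetry of $u$, and $\mathbf E\{\mathrm{Re}(u\zeta)\mathrm{Re}(u\zeta')\}=\frac12\mathrm{Re}(\zeta\overline{\zeta'})$. Each block therefore contributes

$$1-\frac{\rho\epsilon^2}4\Lambda_k+O(\rho\epsilon^4),\qquad\Lambda_k=(1-\rho)v_2^k-2\,\mathrm{Re}(\gamma^k).\tag{7}$$

The implied constant is absolute, because $|\binom\rho r|\le\rho$ for all $r\ge1$. If $\Lambda_k\ge\Lambda>0$, then for small $\epsilon$, depending only on $\Lambda$ and $R$, the last term of (3) is at least

$$\rho\epsilon^2\Lambda/(8k).\tag{8}$$

Some $\Lambda_k$ is positive unless $\gamma$ is real and $\gamma\ge v_2$. Indeed, if $\gamma$ is not a nonnegative real number, then $v_2>0$ and some power of $\gamma$ has nonpositive real part. If $0\le\gamma<v_2$, every large $k$ works.

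Finally, $\gamma-v_2=\sum_{x,x'}h(x)K(x,x')\overline{h(x')}$, where

$$K(x,x')=\sum_yQ(y)\,[Q_1(x|y)-Q_2(x|y)]\,Q_2(x'|y).\tag{9}$$

This form is real and nonnegative for all complex $h$ exactly when $K$ is symmetric and positive semidefinite. Lemmas 1 and 2 now give the following.

**Theorem 1.** *At a regular point, $E^*(R,T)>E_{\rm rb}(R,T)$ unless $K$ is symmetric and positive semidefinite.*

At $T=0$ we have $K=0$, in agreement with the classical converse. For $T\ne0$, any asymmetry suffices, because a long check multiplies the phase of $\gamma$ by $k$.

### 4.2 The Ternary Case

Let $\mathcal X=\mathcal Y=\mathbb Z_3$ and $P(x,y)=p(x-y)/3$, where $p(0),p(1),p(2)$ are positive and distinct. Write $q_\alpha$ for the distribution proportional to $p^\alpha$.

With $a\equiv1$, both $X$-marginals are uniform, so this is the minimizer. Then $Q$ is uniform, $Q_j(x|y)=q_{\alpha_j}(x-y)$, and

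$$K(0,1)-K(1,0)=\frac13\det\begin{pmatrix}1&1&1\\q_{\alpha_1}(0)&q_{\alpha_1}(1)&q_{\alpha_1}(2)\\q_{\alpha_2}(0)&q_{\alpha_2}(1)&q_{\alpha_2}(2)\end{pmatrix}.\tag{10}$$

By Rolle's theorem, a nontrivial combination of $1,t^{\alpha_1},t^{\alpha_2}$ has at most two positive zeros when $\alpha_1\ne\alpha_2$. Thus (10) is nonzero whenever $T\ne0$. One may take $h(x)=e^{2\pi ix/3}$, in which case (6) is a soft constraint on the sum of $k$ letters modulo 3.

Next we consider the largest threshold at which erasures can be made rare. Fix $H(p)<R<\ln3$, choose $\beta\in(0,1)$ with $H(q_\beta)=R$, and put

$$T_{\rm F}(R)=\mathbf E_p\ln p-\mathbf E_{q_\beta}\ln p=R-H(p)+D(q_\beta\|p).$$

For $T>T_{\rm F}(R)$, random binning has $p_1\to1$. This follows from the argument for Lemma 2, applied to all joint types near $P$ and to competitors whose noise type is near $q_{\beta'}$, with $\beta'$ slightly below $\beta$.

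Now apply Lemma 1 with $a\equiv1$ and $s=\rho\beta$, and let $\rho\to0$. We have

$$\ln G=\ln\sum_zp^{1-\rho\beta}(z)+\rho\ln\sum_zp^\beta(z),\qquad R=\beta[T_{\rm F}+H(p)]+\ln\sum_zp^\beta(z),$$

and consequently

$$\rho R-sT-\ln G=-\rho\beta(T-T_{\rm F})+O(\rho^2).$$

The determinant (10) is nonzero at the limit $(\alpha_1,\alpha_2)=(1,\beta)$. We can therefore fix $h$ and $k$ so that $\Lambda_k$ stays above a positive constant for all small $\rho$. By (8), the last term of (3) is then at least $c\rho$, with $c>0$ independent of $\rho$. Taking $T=T_{\rm F}+c/2$ and $\rho$ small makes the right side of (3) positive. To summarize:

**Theorem 2.** *For a ternary additive source with distinct positive noise probabilities:*

*(a) $E^*(R,T)>E_{\rm rb}(R,T)$ at every regular point with $T\ne0$.*

*(b) For every $H(p)<R<\ln3$, there is $T>T_{\rm F}(R)$ with $E^*(R,T)>0$. At this threshold, random binning has $p_1\to1$.*

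### 4.3 Extension to General Alphabets

Let $|\mathcal X|,|\mathcal Y|\ge3$. By Fact 1,

$$\Delta(P,\rho,s)=\sum_{x,x'}[K(x,x')-K(x',x)]^2$$

is real-analytic. Fix $(\rho,s)$ with $\alpha_1\ne\alpha_2$. We first show that $\Delta$ does not vanish for all $P$.

Choose surjections $x\mapsto\bar x$ and $y\mapsto\bar y$ onto $\mathbb Z_3$. Let $m(x)$ and $m'(y)$ be the sizes of the classes containing $x$ and $y$. With $p$ as in Subsection 4.2, set

$$P(x,y)\propto\frac{p(\bar x-\bar y)}{m(x)^{1+\rho}\,m'(y)},\qquad a(x)\propto m(x)^{(1+\rho)\alpha_2-1}.$$

Substitution in (2) gives

$$Q(y)=\frac1{3m'(y)},\qquad Q_j(x|y)=\frac{q_{\alpha_j}(\bar x-\bar y)}{m(x)}.$$

The two $X$-marginals agree, so $a$ is the minimizer. Summing $K(x,x')-K(x',x)$ over $\bar x=0$ and $\bar x'=1$ gives (10), which is nonzero.

A nonzero analytic function on a connected open set has a zero set of Lebesgue measure zero. Thus $\Delta(P,\rho,s)>0$ for all $P$ outside a closed null set.

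For each such $P$, the function $\Delta(P,\cdot,\cdot)$ is not identically zero, so it vanishes only on a null set of parameters. The image of that set under the smooth map (4) is also null. Theorem 1 now yields our main result.

**Theorem 3.** *Let $|\mathcal X|\ge3$ and $|\mathcal Y|\ge3$. For every source outside a closed set of Lebesgue measure zero,*

$$E^*(R,T)>E_{\rm rb}(R,T)\quad\text{at almost every regular point }(R,T).$$

By Fact 3, this includes arbitrarily small positive thresholds and rates arbitrarily close to $H(X|Y)$.

Some restriction on the source is necessary for this method. Appendix C shows that for the doubly symmetric binary source, no weight improves (3) at a regular point with $T>0$.

### 4.4 Consequences for Channel Coding

Let $\mu$ be a type, and let $f$ be an encoder with $M'=e^{nR+o(n)}$ bins. Intersect the bins with the type class $\mathcal T_\mu$, and regard each intersection as a code for the channel $P(y|x)$.

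All words of $\mathcal T_\mu$ have equal probability. By (1), the average of $p_1+e^{nT}p_2$ over these channel codes, weighted by size, is at most $\Gamma(f)e^{nD(\mu\|P_X)+o(n)}$. Codes smaller than $|\mathcal T_\mu|/(2M')$ contain at most half of the words. Hence one of the larger codes has at most twice this average, and its rate is at least $H(\mu)-R-o(1)$.

At a regular point, take $\mu\to Q_X$. The proof of Lemma 2 also shows that random codes of this composition, at rate $H(Q_X)-R$, have exponent at most $E_{\rm rb}-D(Q_X\|P_X)$. Every gain over random binning is therefore a gain over these random channel codes.

For the ternary channel, take $\mu$ tending to the uniform distribution and put $R_{\rm c}=\ln3-R$. The capacity is $C=\ln3-H(p)$, and the sphere-packing exponent is $E_{\rm sp}(R_{\rm c})=D(q_\beta\|p)$. Thus $T_{\rm F}$ is Forney's decision feedback exponent for uniform inputs [4], and Theorem 2(b) gives the following.

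**Corollary 1.** *On a ternary additive channel with distinct positive noise probabilities, at every rate $0<R_{\rm c}<C$, there are codes with exponentially small erasure probability and undetected error exponent strictly larger than $E_{\rm sp}(R_{\rm c})+C-R_{\rm c}$.*

## 5 Error Exponent Analysis Using a Diluted Spin Glass

### 5.1 The Statistical-Mechanical Picture

This subsection is motivation only. In [5], random binning is related to a diluted version of the random energy model. A weight adds further disorder, and $F_1$ and $F_2$ act as normalized partition functions at two temperatures. Fluctuations of $F_2$ are useful because $F_2^\rho$ is concave, whereas positive correlation between $F_1$ and $F_2$ is harmful.

We therefore look for a system that is glassy at the second temperature and paramagnetic at the first. The Viana–Bray model [17], which in coding terms is a Sourlas code [18] with pair interactions, has a continuous transition that can be placed between the two. Just past the transition, its free energy departs from the annealed value by a cubic term.

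### 5.2 The Bound

Let $h$ be real, with $|h|\le\min\{1/2,R/2\}$, and suppose that $v_1<v_2$ in (5). Put

$$\delta=\frac{v_2-v_1}{4v_2},\qquad d=\frac{1+\delta}{v_2},\qquad N=\lfloor n/d\rfloor.$$

Then

$$dv_1\le d\sqrt{v_1v_2}=(1+\delta)\sqrt{1-4\delta}\le1-\delta.\t{}\tag{11}$$

Let $L$ be Poisson with mean $dN/2\le n/2$. For each $l\le L$, draw a sign $u_l$ and indices $i_l,i'_l\in\{1,\dots,N\}$, all uniformly and independently. If $L\le n$, define

$$W(\mathbf x)=2^{-N}\sum_{\sigma\in\{\pm1\}^N}\prod_{l=1}^L\big[1+u_l\sigma_{i_l}\sigma_{i'_l}h(x_l)\big].\tag{12}$$

If $L>n$, which has probability at most $e^{-n/6}$, put $W\equiv1$. This defines a weight.

Let $\tilde F_j$ be the expression (12) with $h(x_l)$ replaced by $h_j(Y_l)$, where $Y_1,Y_2,\dots$ are i.i.d. with distribution $Q$. Then $F_j=\tilde F_j$ when $L\le n$, and so

$$\mathbf E\{F_1F_2^\rho\}\le\mathbf E\{\tilde F_1\tilde F_2^\rho\}+e^{-n/6}.$$

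With $\theta=(1-\rho)/(2-\rho)$, Hölder's inequality gives

$$\mathbf E\{\tilde F_1\tilde F_2^\rho\}\le\big(\mathbf E\tilde F_1^2\big)^\theta\,\big(\mathbf E\tilde F_1\tilde F_2\big)^{1-2\theta}\,\big(\mathbf E\tilde F_2^\rho\big)^\theta.\tag{13}$$

The first two factors are bounded. To see this, let $q$ be the mean of $N$ independent uniform signs, and let $g$ be standard Gaussian. By the Poisson generating function and (11), for $j=1,2$,

$$\mathbf E\tilde F_1\tilde F_j=\mathbf E\exp\Big\{\frac{dN}2q^2\,\mathbf E_Q(h_1h_j)\Big\}\le\mathbf Ee^{(1-\delta)Nq^2/2}=\mathbf E\cosh^N\Big(g\sqrt{\tfrac{1-\delta}N}\Big)\le\delta^{-1/2}.$$

For the third factor, Appendix B shows that

$$\ln\mathbf E\tilde F_2^\rho\le-c_1\rho(1-\rho)\delta^3N,\tag{14}$$

where $c_1>0$ is an absolute constant. Substituting in Lemma 1 gives the following.

**Lemma 3.** *There is an absolute constant $c_0>0$ such that, at a regular point, every real $h$ with $|h|\le\min\{1/2,R/2\}$ and $v_1<v_2$ yields*

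$$E^*(R,T)\ge E_{\rm rb}(R,T)+c_0\,\rho(1-\rho)^2\,\frac{(v_2-v_1)^3}{v_2^2}.$$

### 5.3 Comparison of the Exponents

Under the list option, a suitable $h$ always exists. If $T<0$, then $\kappa=\alpha_1/\alpha_2<1$. By (2),

$$Q_1(x|y)=A(x)B(y)\,Q_2^\kappa(x|y),\tag{15}$$

with $A=a^{-\rho-\kappa}$ and $B=Z_2^\kappa/Z_1$. Put $\omega=A^{-1/(1-\kappa)}$ and $\tau=B^{1/(1-\kappa)}$. Then $\omega Q_1=(\omega Q_2)^\kappa\tau^{1-\kappa}$, so $\omega(x)Q_1(x|y)$ lies between $\tau(y)$ and $\omega(x)Q_2(x|y)$.

Since both conditional distributions sum to one, for every $y$ we have

$$\sum_x\omega\,(Q_2^2-Q_1^2)=\sum_x(\omega Q_2+\omega Q_1-2\tau)(Q_2-Q_1)\ge\sum_x|\omega Q_2-\tau|\,|Q_2-Q_1|,\tag{16}$$

where $Q_j$ stands for $Q_j(x|y)$. A term on the right is positive wherever $Q_1\ne Q_2$. Averaging over $y$ shows that $v_1<v_2$ when $h$ is a positive multiple of the indicator of some letter.

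We next make this quantitative for $(\rho,s)$ in a compact set. All the probabilities in (2) are then bounded away from zero. The function $\ln\omega$ is bounded, because $\ln a$ is analytic and vanishes where $\kappa=1$.

The logarithmic cross-ratios of $Q_2/Q_1$ are $\alpha_2-\alpha_1$ times those of $P$. Hence $|\ln(Q_2/Q_1)|\ge c(1-\kappa)$ at some $(x,y)$, where $c>0$ is a constant. At that pair, $\tau/(\omega Q_2)=(Q_1/Q_2)^{1/(1-\kappa)}$ is bounded away from one. Therefore (16) gives $v_2-v_1\ge c'(1-\kappa)$ for some letter.

Finally, $|T|=O(1-\kappa)$, since $T$ is analytic and vanishes where $\kappa=1$. Lemma 3 and Fact 3 now give the following.

**Theorem 4.** *For every dependent source with full support, $E^*(R,T)>E_{\rm rb}(R,T)$ at every regular point with $T<0$. Moreover, for each $H(X|Y)<R<R_{\rm cr}$, there are $c,T_0>0$ such that*

$$E^*(R,T)\ge E_{\rm rb}(R,T)+c|T|^3,\qquad-T_0<T<0.$$

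This includes the correlated binary symmetric sources studied in [5].

A cubic gain can also occur under the erasure option. Let $X$ be uniform on $\mathbb Z_2^2$, and let $Y=X+Z$, where $Z$ is independent of $X$ and equals $00,01,10,11$ with probabilities $0.4,0.1,0.25,0.25$. Let $h$ be a small multiple of $(-1)^{x_1}$, where $x_1$ is the first bit of $x$. Then $v_j$ is proportional to $\lambda^2(\alpha_j)$, where

$$\lambda(\alpha)=\frac{0.4^\alpha+0.1^\alpha-2\cdot0.25^\alpha}{0.4^\alpha+0.1^\alpha+2\cdot0.25^\alpha}.$$

We have $\lambda(1)=0$, and $\lambda'(1)>0$ by strict convexity of $t\ln t$. So $\lambda^2$ has a negative derivative just to the left of $1$. For $R$ close to $H(X|Y)$ and small $T>0$, the construction in Appendix A places $\alpha_2<\alpha_1$ in that interval. Thus $v_2-v_1\ge c'T$, and Lemma 3 gives $E^*(R,T)\ge E_{\rm rb}(R,T)+cT^3$, with $c>0$ depending on $R$.

### 5.4 Extension to Weights of Any Finite Order

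One might hope that a suitable inner code of fixed length would make (3) tight. In the list regime $\alpha_1<\alpha_2$, it does not.

Let $W$ be a product of i.i.d. factors on blocks of length $k$. Each factor is drawn from a finite family $\{w_g\}$ of nonnegative, nonzero functions on $\mathcal X^k$, with $\mathbf Ew_g\equiv1$ and $\max w_g<e^{kR}$. Normalized indicators of the cosets of an inner code are an example. Assume that the support of some $w_g$ of positive probability contains two words with different distributions $P(\cdot|x^k)$.

Regard $(g,y^k)$ as a new letter, with probability proportional to $\Pr(g)Q(y^k)F_1F_2^\rho$, where $F_j$ is computed from $w_g$. Use the conditional distributions $Q_j(x^k|y^k)w_g(x^k)/F_j$. On the support of $w_g$, these again satisfy a relation of the form (15), and for the distinguished $g$ they are different.

By (16), the indicator $h$ of some pair $(g,x^k)$ has $v_1<v_2$, and hence $0\le\gamma<v_2$. Multiply $W$ by factors of the form (6), built from this $h$ across several blocks. For small $\epsilon$ the product is still a weight, and (7) shows that it strictly increases the right side of (3).

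**Corollary 2.** *For every $a$, every $0<s<\rho<1$ with $\alpha_1<\alpha_2$, and every block weight as above, the right side of (3) is strictly smaller than $E^*(R,T)$.*

## Appendix A

**Properties of the tilted distributions.** The quantity $G$ is unchanged when $a$ is multiplied by a constant, and it is at least a positive constant times $(\max a/\min a)^\rho$. A normalized minimizer therefore exists.

Replace $a$ by $ae^{th}$, with $h$ real. At $t=0$, the first two derivatives of $\ln G$ are $\rho(\mathbf E_{Q_2}h-\mathbf E_{Q_1}h)$ and

$$\rho^2\,\mathrm{Var}_Q(h_2-h_1)+\mathbf E_Q\big\{\rho^2\,\mathrm{Var}_{Q_1}(h|Y)+\rho\,\mathrm{Var}_{Q_2}(h|Y)\big\}.$$

The second is positive for nonconstant $h$. This gives uniqueness, the condition on the marginals, and, by the implicit function theorem, analyticity. If $\alpha_1=\alpha_2$, then $a\equiv1$ gives $Q_1=Q_2$. This proves Fact 1.

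By (2), $Q_1(x,y)Q_2^\rho(x|y)=P(x,y)/G$. Since $Q_1$ and $Q_2$ have the same marginals,

$$D(Q_1\|P)=-\ln G-\rho\,\mathbf E_{Q_1}\ln Q_2(X|Y)=-\ln G+\rho R-\rho\alpha_2T,$$

$$D(Q_1\|Q_2)+D(Q_2\|Q_1)=(\alpha_1-\alpha_2)T.$$

If $\alpha_1\ne\alpha_2$, then $Q_1\ne Q_2$, because their cross-ratios differ. This proves Fact 2.

On the curve $s=\rho/(1+\rho)$, where $\alpha_1=\alpha_2$, both distributions equal Gallager's tilted distribution. The rate in (4) is continuous along this curve. It tends to $H(X|Y)$ as $\rho\to0$, and its limit as $\rho\to1$ is by definition $R_{\rm cr}$.

Given $R_0$ between these limits, choose $\rho_-<\rho_+$ whose rates are respectively below and above $R_0$. If $R_0$ is close to $H(X|Y)$, then $\rho_+$ can be taken small. Consider the rectangle

$$\rho_-\le\rho\le\rho_+,\qquad\Big|s-\frac\rho{1+\rho}\Big|\le\eta.$$

For small $\eta$, the function $R-R_0$ has strictly opposite signs on one pair of opposite sides. By Fact 2, $T$ has strictly opposite signs on the other pair. These signs persist when the target $(R_0,0)$ is moved slightly. The Poincaré–Miranda theorem, which is the two-dimensional intermediate value theorem, gives Fact 3.

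## Appendix B

**Proof of (14).** We apply the interpolation method for diluted spin glasses [19], [20] to a fractional moment. Let $J=uh_2(Y)$, where $u$ is a uniform sign. This variable is symmetric, $|J|\le1/2$, and $d\,\mathbf EJ^2=1+\delta$, with $0<\delta\le1/4$.

Fix $m\in(0,1)$. For $t\in[0,1]$, let $F(t)$ be the average over $\sigma\in\{\pm1\}^N$ of the product of

* a Poisson number, with mean $tdN/2$, of factors $1+J\sigma_i\sigma_{i'}$, and
* a Poisson number, with mean $(1-t)dN$, of factors $1+mJ\sigma_i$.

Each factor has its own independent copy of $J$ and its own uniform indices. Put $\psi(t)=\ln\mathbf EF^\rho(t)$, so that $\psi(1)=\ln\mathbf E\tilde F_2^\rho$.

Write $\langle\cdot\rangle$ for the average over $\sigma$ weighted by this product, and $\mathbf E_t$ for expectation tilted by $F^\rho(t)$. Differentiating the Poisson probabilities gives

$$\psi'(t)=\frac{dN}2\mathbf E_t\big\{(1+J\langle\sigma_i\sigma_{i'}\rangle)^\rho-1\big\}-dN\,\mathbf E_t\big\{(1+mJ\langle\sigma_i\rangle)^\rho-1\big\},$$

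where $J,i,i'$ are drawn afresh.

Expand both powers and put $b_r=-\binom\rho{2r}\mathbf EJ^{2r}\ge0$. Let $q_{2r}=N^{-1}\sum_i\sigma_i^{(1)}\cdots\sigma_i^{(2r)}$ be the overlap of $2r$ independent samples from $\langle\cdot\rangle$. Then

$$\psi'(t)=-\frac{dN}2\sum_{r\ge1}b_r\,\mathbf E_t\big\langle q_{2r}^2-2m^{2r}q_{2r}\big\rangle\le\frac{dN}2\sum_{r\ge1}b_rm^{4r}.$$

Set $z=(1+\delta)m^2$ and assume $z\le1$. All implied constants below are absolute. Since $b_r\le\frac12\rho(1-\rho)v_2\,4^{1-r}$,

$$\frac{\psi(1)-\psi(0)}N\le\rho(1-\rho)\Big[\frac{z^2}{4(1+\delta)}+O(z^4)\Big].\tag{B.1}$$

At $t=0$ the spins decouple. Thus $\psi(0)=N\ln\mathbf E(1+\xi)^\rho$, where

$$1+\xi=\tfrac12\prod_l(1+mJ_l)+\tfrac12\prod_l(1-mJ_l),$$

and the number of factors is Poisson with mean $d$. The Poisson generating function gives

$$\mathbf E\xi=0,\qquad\mathbf E(1+\xi)^2=\cosh z,\qquad\mathbf E(1+\xi)^3=\tfrac14(e^{3z}+3e^{-z}).$$

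It follows that $\mathbf E\xi^2\ge z^2/2$ and $\mathbf E\xi^3=O(z^3)$.

The fourth derivative of $(1+\xi)^\rho$ is negative for $\xi>-1$, so this function lies below its cubic Taylor polynomial. Therefore

$$\frac{\psi(0)}N\le\rho(1-\rho)\Big[-\frac{z^2}4+O(z^3)\Big].\tag{B.2}$$

Adding (B.1) and (B.2) gives

$$\frac{\psi(1)}N\le-\rho(1-\rho)\Big[\frac{\delta z^2}5-Cz^3\Big]$$

for an absolute constant $C\ge1$. The choice $z=\delta/(10C)$ proves (14).

## Appendix C

**The doubly symmetric binary source with $T>0$.** Here $a\equiv1$, $Q$ is uniform, and $\alpha_1>\alpha_2$. Consequently $F_2=\mathcal NF_1$, where $\mathcal N$ is the transition matrix of $n$ uses of a binary symmetric channel with crossover probability in $(0,1/2)$. This matrix is symmetric and positive semidefinite, with positive entries. Below, $\mathbf E_Y$ denotes the uniform average over $\mathbf y$.

Let $g>0$ satisfy $\mathbf E_Yg=1$. Minimizing $\frac12\mathbf E_Y(b\,\mathcal Nb)-\mathbf E_Y(g\ln b)$ over positive functions $b$ gives $b\,\mathcal Nb=g$. This is symmetric Sinkhorn scaling [21]. Positive semidefiniteness and $\mathcal N1=1$ imply

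$$(\mathbf E_Yb)^2\le\mathbf E_Y(b\,\mathcal Nb)=1.$$

The symmetric distribution $\pi(\mathbf y,\mathbf y')=2^{-n}b(\mathbf y)\mathcal N(\mathbf y,\mathbf y')b(\mathbf y')$ has marginals $2^{-n}g$, and

$$\mathcal Ng(\mathbf y)=\mathcal Nb(\mathbf y)\,\mathbf E_\pi\{\mathcal Nb(\mathbf Y')\,|\,\mathbf y\}.$$

Two applications of Jensen's inequality give

$$\mathbf E_Y(g\ln\mathcal Ng)\ge2\,\mathbf E_Y(g\ln\mathcal Nb)\ge-2\ln\mathbf E_Y(g/\mathcal Nb)=-2\ln\mathbf E_Yb\ge0.$$

Hence $\mathbf E_Y\{g(\mathcal Ng)^\rho\}\ge1$.

For a nonzero realization of $W$, apply this to $g=F_1/\bar w$, where $\bar w=\mathbf E_YF_1$. Since $\mathbf E\bar w=1$, we obtain $\mathbf E\{F_1F_2^\rho\}\ge\mathbf E\bar w^{1+\rho}\ge1$. Thus the last term of (3) is never positive for this source. This is a statement about the bound (3), and not a converse for all codes.
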